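# A velocity-only regularity criterion and an $r\log^2(1/r)$ bound for the singular set of the chemotaxis–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study suitable weak solutions of the three-dimensional chemotaxis–Navier–Stokes system in a half-space. We show that an interior or boundary point is regular if $\limsup_{r\to0}r^{-1}\iint_{Q_r}|\nabla u|^2$ is below an absolute constant, with no condition on the cell density or the signal. We also show that the full singular set is null for the parabolic Hausdorff measure with gauge $r\log^2(1/r)$. The second result is new even for the Navier–Stokes equations, where it improves the gauge $r\log(1/r)$ of Lei and Ren.

## 1. Introduction

Let $\mathbb H=\{x\in\mathbb R^3:x_3>0\}$, $\Gamma=\partial\mathbb H$ and $\nabla\phi\in L^\infty(\mathbb H)$. We consider

$$
\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\nabla c),\\
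&\partial_tc+u\cdot\nabla c-\Delta c=-nc,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=-n\nabla\phi,\qquad \nabla\cdot u=0
\end{aligned}\tag{1.1}
$$

in $\mathbb H\times(0,\infty)$, with $u=0$ and $\partial_3n=\partial_3c=0$ on $\Gamma$. Suitable weak solutions are those of Chen and Yu [CY, Definition 1.1], who construct them globally for large data. The properties we use are recalled in Section 2.

For $z=(x,t)$, let $B_r(x)=\{y\in\mathbb H:|y-x|<r\}$ and

$$Q_r(z)=B_r(x)\times(t-r^2,t),\qquad P_r(z)=B_r(x)\times(t-r^2,t+r^2).$$

As in [CY], a point $z\in\overline{\mathbb H}\times(0,\infty)$ is *regular* if $(n,\nabla c,u)$ is Hölder continuous on some $\overline{Q_r(z)}$. The remaining points form the singular set $\mathcal S$. Let $\Sigma\supset\mathcal S$ be the relatively closed set of points that have no relative space-time neighbourhood on which $(n,\nabla c,u)$ is Hölder continuous. We write $\mathcal P^h$ for the Hausdorff measure with gauge $h$ in the parabolic metric, and $\mathcal P^1$ when $h(r)=r$.

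### Previous results

Chen and Yu [CY, Theorem 1.2 and Corollary 1.3] proved that $z$ is regular if

$$\limsup_{r\to0}\frac1r\iint_{Q_r(z)}\Big(|\nabla\sqrt n|^2+|\nabla^2\sqrt{1+c}|^2+|\nabla u|^2\Big)\le\varepsilon\big(\|c_0\|_\infty,\|\nabla\phi\|_\infty\big),\tag{1.2}$$

and deduced that $\mathcal P^1(\mathcal S)=0$.

Shi, Wang and Yang proved global regularity for smooth large data for the chemotaxis–Stokes system in $\mathbb R^3$ [SWY1] and for the fluid-free system in bounded domains [SWY2]. Those results concern classical solutions of systems without the term $u\cdot\nabla u$.

For the Navier–Stokes equations, which are the case $n=c=0$, the result $\mathcal P^1(\mathcal S)=0$ is due to Caffarelli, Kohn and Nirenberg [CKN], and to Seregin [Se] at a flat boundary. In the interior, the gauge $r\log^\sigma(1/r)$ was obtained for $\sigma<3/44$ by Choe and Lewis [CL] and for $\sigma<27/113$ by Ren, Wang and Wu [RWW]. The best result we know is $\sigma=1$, due to Lei and Ren [LR], who remark that a further factor $\log\log\log(1/r)$ is possible.

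### New results

**Theorem 1.** There are an absolute constant $\varepsilon_*>0$ and constants $\varepsilon_q>0$, depending only on $q\in(2,\infty]$, with the following property. For any suitable weak solution of (1.1), a point $z\in\overline{\mathbb H}\times(0,\infty)$ is regular if either

$$\text{(a)}\ \ \limsup_{r\to0}\frac1r\iint_{Q_r(z)}|\nabla u|^2\le\varepsilon_*^2,\qquad\text{or}\qquad\text{(b)}\ \ \limsup_{r\to0}r^{-2/q}\|u\|_{L^q_tL^3_x(Q_r(z))}\le\varepsilon_q .$$

Part (a) removes both scalar terms from (1.2) and makes the threshold independent of the data. By (b) and Hölder's inequality, $z$ is regular whenever $u\in L^q_tL^m_x(Q_r(z))$ with $2/q+3/m\le1$ and $3<m<\infty$. In particular, $z\in\mathcal S$ if and only if $u$ is unbounded in every $Q_r(z)$. Thus every singularity of (1.1) is a singularity of the velocity.

**Theorem 2.** Let $h$ be positive and nondecreasing near $0$, with $h(0+)=0$ and $h(r)/r$ nonincreasing. If

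$$\int_0\frac{dr}{\sqrt{r\,h(r)}}=\infty,\tag{1.3}$$

then $\mathcal P^h(\Sigma)=0$ for every suitable weak solution of (1.1). In particular, $\mathcal P^h(\mathcal S)=0$ for

$$h(r)=r\log^2(1/r)\qquad\text{and}\qquad h(r)=r\log^2(1/r)\,\big(\log\log(1/r)\big)^2 .$$

**Corollary 3.** The same conclusion holds for the singular set of a local suitable weak solution of the unforced Navier–Stokes equations, in the interior (in the sense of [Li]) and on a flat no-slip boundary (in the sense of [Se]).

We do not claim that the exponent $2$ is optimal.

### Ideas and credit

For Theorem 1 we show that $\nabla c$ vanishes in the blow-up limit, because $c$ is a bounded subsolution. The idea that the rescaled signal becomes constant at every point appears in [SWY1, SWY2]. So do the normalization of the density in the entropy and the use of the dissipation $n|\nabla c|^2$. Their argument for the signal uses Gaussian kernel bounds, which are not available for our drifts. We use the methods of De Giorgi and Moser [Mo] instead; compare [NU]. We then close a linear iteration for the coupled energy.

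For Theorem 2 we follow [CL, LR] in replacing the dissipation by a weaker quantity that can be summed over scales. Ours is a square function of Dorronsoro's type [Do] in the interior, and a sub-quadratic gradient norm at the boundary. We show that, on average over the scales at a singular point, it dominates the *square root* of the scaled energy. A related quadratic relation, for the full dissipation, appears in [LR, §2.2]. The second logarithm then comes from telescoping $\sum\sqrt{\mu\nu}$ on a tree, where $\mu$ is a Frostman weight and $\nu$ is the dissipation remaining at finer scales.

## 2. Preliminaries

### Suitable weak solutions

Put $M=1+\|c_0\|_\infty$, $\Lambda=112M$, $s=\sqrt{1+c}$, $G=-n\nabla\phi$, and

$$f=(\sqrt n,\ \nabla s,\ \sqrt\Lambda\,u),$$
$$\mathcal D=2|\nabla\sqrt n|^2+\tfrac47|\nabla^2s|^2+\Lambda|\nabla u|^2+2n|\nabla s|^2+\tfrac14s^{-2}|\nabla s|^4 .$$

A suitable weak solution has the following properties.

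**(S1)** $n\ge0$ and $0\le c\le M-1$. Locally in $\overline{\mathbb H}\times(0,\infty)$ we have $f\in L^\infty_tL^2_x$, $\mathcal D\in L^1$ and $p\in L^{3/2}$.

**(S2)** The system holds in distributions, $u$ has zero trace on $\Gamma$, and the scalar equations hold in the weak Neumann sense.

**(S3)** Let $\mathcal E=n\log n+2|\nabla s|^2+\Lambda|u|^2$ and $\mathcal F_i=-\frac4{7s}\big(|\nabla s|^2\partial_is+4(\partial_is)^3\big)$. For $0\le\psi\in C_c^\infty(\overline{\mathbb H}\times(0,\infty))$ with $\partial_3\psi=0$ on $\Gamma$, and for a.e. $\tau$,

$$
\begin{aligned}
\int\mathcal E\psi(\tau)+\iint\mathcal D\psi\le{}&\iint\mathcal E(\psi_t+\Delta\psi+u\cdot\nabla\psi)+\iint\big((n\log n+n)\nabla c+\mathcal F\big)\cdot\nabla\psi\\
&+2\Lambda\iint(p\,u\cdot\nabla\psi+G\cdot u\,\psi).
\end{aligned}
$$

Here the double integrals are over $t<\tau$, and any function of time may be subtracted from $p$.

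Pointwise we have

$$|\nabla f|^2\le2\mathcal D,\qquad n|\nabla c|^2+|\nabla c|^4\le C_M\mathcal D,\qquad|\nabla c|\le C_M|f|,\qquad|\mathcal F|\le|\nabla c|^3.$$

Write $\|g\|_{q,m;Z}$ for the norm of $L^q_tL^m_x(Z)$, and $\|g\|_{V(Z)}^2=\|g\|_{\infty,2;Z}^2+\|\nabla g\|_{2,2;Z}^2$. On a cylinder of fixed size,

$$\|g\|_{q,m}\le C\|g\|_V\qquad\text{if } 2/q+3/m\ge3/2,\ \ m\le6.\tag{2.1}$$

In particular $n,G\in L^{5/3}_{\rm loc}$.

Let $\lambda>0$. The density equation gives

$$\int n\psi(\tau)=\iint n\big(\psi_t+\Delta\psi+(u+\nabla c)\cdot\nabla\psi\big).$$

Subtracting $\log\lambda$ times this identity from (S3) replaces $n\log n$ by $n\log(n/\lambda)$ throughout. Put $N_\lambda=n(1+|\log(n/\lambda)|)$. Since $n\le n\log(n/\lambda)+\lambda$, we obtain

$$
\begin{aligned}
\int|f|^2\psi(\tau)+\iint\mathcal D\psi\le{}&\lambda\int\psi(\tau)+\iint(N_\lambda+2|f|^2)\big(|\psi_t+\Delta\psi|+|u||\nabla\psi|\big)\\
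&+\iint\big(N_\lambda|\nabla c|+|\nabla c|^3\big)|\nabla\psi|+2\Lambda\iint(p\,u\cdot\nabla\psi+G\cdot u\,\psi).
\end{aligned}\tag{2.2}
$$

### Scaling

A radius $r\le1$ is *admissible* at $z=(x,t)$ if $r^2<t$ and, when $x\notin\Gamma$, also $r<x_3$. To work *at scale $(z,r)$* means to replace the solution by

$$(r^2n,\ c,\ ru,\ r^2p,\ r^3G)(x+r\,\cdot,\ t+r^2\,\cdot).$$

Then $f$ scales like $u$. The equations and the family of inequalities (2.2), $\lambda>0$, are preserved.

In these variables $B_\rho,Q_\rho,P_\rho$ are centred at the origin, and they are half-balls and half-cylinders if $x\in\Gamma$. The mean of $g(\cdot,t)$ over $B_\rho$ is $(g)_\rho$. Let $\omega(z,r)$ be the norm of the rescaled $G$ in $L^{5/3}(P_1)$. It equals the norm of the original $G$ in $L^{5/3}(P_r(z))$. Hence

$$\omega(z,r)\to0\quad\text{as }r\to0,\text{ locally uniformly in }z.\tag{2.3}$$

### Quoted results

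Besides textbook inequalities, we use the following three results.

**(E)** [CY, Proposition 1.4]. For $a\in(1,\infty)$ there is $\varepsilon_0(a,M,\|\nabla\phi\|_\infty)>0$ with this property. If $\|f\|_{V(Q_1)}+\|p-(p)_1\|_{a,1;Q_1}\le\varepsilon_0$ at an admissible scale, then $(n,\nabla c,u)$ is Hölder continuous on $\overline{Q_{1/2}}$.

**(St1)** Maximal regularity; see [DW, Lemma 4.4]. Let $1<a,b<\infty$. On a smooth bounded domain and a bounded time interval, the Stokes problem with force $g\in L^a_tL^b_x$ and zero initial and boundary data has a solution $(v,\pi)$ with $\|v\|_{L^aW^{2,b}}+\|\pi\|_{L^aW^{1,b}}\le C\|g\|_{a,b}$.

**(St2)** [DW, Lemma 4.5], restated as [CY, Lemma 2.2]. Let $1<a<\infty$. Suppose $v\in L^aW^{1,1}$ and $\pi\in L^aL^1$ solve the homogeneous Stokes system in the half-cylinder $Q_{3/4}$, with $v=0$ on its flat side. Then $\|\nabla\pi\|_{a,6;Q_{1/2}}\le C(\|v\|_{a,1;Q_{3/4}}+\|\pi\|_{a,1;Q_{3/4}})$.

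**Lemma 2.1.** Let $1<a\le3/2$, $1<b\le6/5$ and $1/b^*=1/b-1/3$. Let $Z$ stand for $Q$ or $P$. At an admissible scale, suppose $J=\|u\cdot\nabla u\|_{a,b;Z_1}+\omega$ is finite. Then $p-(p)_1=p_1+p_2$ on $Z_{1/2}$, with

$$\|p_1\|_{a,b^*;Z_{1/2}}\le CJ,\qquad\|\nabla p_2\|_{a,6;Z_{1/2}}\le C\big(J+\|p-(p)_1\|_{a,b;Z_1}+\|\nabla u\|_{a,b;Z_1}\big),$$

where $C=C(a,b)$.

*Proof.* Fix a smooth domain between $B_{3/4}$ and $B_1$. Let $(v,p_1)$ be given there by (St1) with force $G-u\cdot\nabla u$. Sobolev's inequality gives the first bound.

With $p_2=p-(p)_1-p_1$, the pair $(u-v,p_2)$ solves the homogeneous Stokes system. In the interior case $p_2$ is harmonic in $B_{3/4}$, which gives the second bound. In the boundary case apply (St2), on two time translates if $Z=P$, and use $\|u\|_{L^b(B_1)}\le C\|\nabla u\|_{L^b(B_1)}$. ∎

We also use an elementary fact. If $F\ge0$ is locally bounded on $(0,r_0]$ and $0<\theta<1$, then

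$$F(\theta r)\le\tfrac12F(r)+g(r)\ \text{ for small }r\quad\Longrightarrow\quad\limsup_{r\to0}F\le2\limsup_{r\to0}g.\tag{2.4}$$

## 3. Proof of Theorem 1

Fix $z$, and assume (a) or (b) with a threshold $\varepsilon\le1$ in place of $\varepsilon_*$ or $\varepsilon_q$. By Hölder's inequality we may assume $q\le3$ in (b). Choose exponents as follows:

- in case (a), $(q,m)=(2,6)$ and $a=6/5$;
- in case (b), $m=3$ and $1/a=1/2+1/q$.

Then $1<a\le6/5$ and $\gamma:=\frac13(5-\frac2q-\frac3m)\in(1,\frac76]$.

In this section, norms without a specified domain are over $Q_1$ at scale $(z,r)$. Unless otherwise stated, $C$ depends only on $q$. Terms $o(1)$ tend to zero as $r\to0$ with all other parameters fixed. Define

$$X(r)=\|f\|_{\infty,2}^2+\iint_{Q_1}\mathcal D,\qquad\Pi(r)=\|p-(p)_1\|_{a,6/5},$$
$$U(r)=\|u\|_{q,m},\qquad\delta(r)=\|\nabla c\|_{1,1}.$$

The pair $(2\gamma q',2\gamma m')$ is allowed in (2.1), so Hölder's inequality gives

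$$\iint_{Q_1}|u||g|^{2\gamma}\le CU\|g\|_{V(Q_1)}^{2\gamma}.\tag{3.1}$$

### The drift is small

**Lemma 3.1.** For all small $r$, we have $U\le C\varepsilon$ and $\Lambda^{1/2}\|u\cdot\nabla u\|_{a,6/5}\le C\varepsilon X^{1/2}$.

*Proof.* In case (b) the first bound is the hypothesis, and $\|u\cdot\nabla u\|_{a,6/5}\le\|u\|_{q,3}\|\nabla u\|_{2,2}$ gives the second.

In case (a), put $E=\|\nabla u\|_{2,2}$, so that $E\le2\varepsilon$ for small $r$. The second bound follows from $\|u\cdot\nabla u\|_{6/5,6/5}\le E\|u\|_{3,3}$ and (2.1). At a boundary point, $U\le CE$ by the Sobolev–Poincaré inequality.

At an interior point, fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and put $\bar u(t)=\int u\chi$. Then $\|u-\bar u\|_{2,6}\le CE$. The function

$$p'=(-\Delta)^{-1}\big[\partial_i\partial_j\big(1_{B_1}(u_i-\bar u_i)(u_j-\bar u_j)\big)-\nabla\cdot(1_{B_1}G)\big]$$

satisfies $\|p'\|_{1,1}\le C(E^2+\omega)$, by the Calderón–Zygmund inequality in $L^3$ and Young's inequality. Moreover $p-p'$ is harmonic in $B_1$. So for $\theta\le1/2$, the quantity $\Pi_0(r)=\|p-(p)_1\|_{1,1}$ satisfies

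$$\Pi_0(\theta r)=\theta^{-3}\|p-(p)_\theta\|_{1,1;Q_\theta}\le C\theta\,\Pi_0(r)+C\theta^{-3}(E^2+\omega).$$

By (2.3) and (2.4), $\limsup\Pi_0\le C\varepsilon^2$.

Testing the momentum equation with $\chi$ gives

$$\|\bar u\|_{L^\infty}\le\|\bar u\|_{L^1}+\|\bar u'\|_{L^1}\le C(U+UE+E+\Pi_0+\omega).$$

Therefore

$$U(\theta r)=\theta^{-1/2}\|u\|_{2,6;Q_\theta}\le C\theta\|\bar u\|_{L^\infty}+C\theta^{-1/2}E\le C\theta\,U(r)+C_\theta(E+\Pi_0+\omega).$$

Now (2.4) gives $\limsup U\le C\varepsilon$. ∎

### The signal gradient vanishes

**Lemma 3.2.** $\delta(r)\to0$ as $r\to0$.

*Proof.* We use only that $U$ is bounded. Constants in this proof are independent of $r$ but may depend on the other parameters introduced.

By (S1), (S2) and (2.1), $\nabla^2c\in L^2_{\rm loc}$ and $\partial_tc\in L^{5/3}_{\rm loc}$. So, with $L=\partial_t+u\cdot\nabla-\Delta$, we have $Lc\le0$ a.e., and the chain rule applies. At a boundary point, extend $c,u_1,u_2$ evenly and $u_3$ oddly. The boundary conditions ensure that these properties and $\nabla\cdot u=0$ persist. We may therefore work in full cylinders.

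Let $\bar c(r)=\operatorname{ess\,sup}_{Q_r(z)}c$, which decreases to a limit $\bar c(0)$ as $r\downarrow0$. At scale $(z,r)$, put

$$v=\frac{\bar c(r)-c}{M},\qquad d=r+\frac{\bar c(r)-\bar c(0)}M .$$

Then $0\le v\le1$ and $Lv\ge0$ in $Q_1$, and $d\to0$. Also $\operatorname{ess\,inf}_{Q_\rho}v\le d$ for every $\rho\le1$.

For $d\le1$, set $w=\log\frac2{v+d}$ and $\ell=\log\frac2d$. Then $\ell\to\infty$, and

$$0\le w\le\ell,\qquad Lw+|\nabla w|^2\le0,\qquad\operatorname*{ess\,sup}_{Q_\rho}w\ge\ell-\log2\quad(0<\rho\le1).\tag{3.2}$$

*Step 1: $\iint_{Q_{1/2}}v\to0$.* Suppose not. Then there is $\kappa\in(0,1/4)$ such that, along a sequence $r\to0$, the set

$$T=\big\{t\in(-\tfrac14,-\kappa):\ |\{x\in B_{1/2}:v(x,t)\ge\kappa\}|\ge\kappa\big\}$$

has measure at least $\kappa$.

Take a radial nonincreasing $\chi\in C_c^\infty(B_1)$, equal to a positive constant on $B_{1/2}$, with $\int\chi^2=1$. Put $W(t)=\int w\chi^2$. Testing (3.2) with $\chi^2$ gives

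$$W'+\tfrac12\int|\nabla w|^2\chi^2\le g(t):=C\Big(1+\int_{B_1}|u|^2\Big),\qquad\int_{-1}^0g\le C.$$

For $t\in T$ we have $w\le\log(2/\kappa)$ on a subset of $B_{1/2}$ of measure at least $\kappa$. The weighted Poincaré inequality [Mo] then gives

$$C\int|\nabla w|^2\chi^2\ge\int|w-W|^2\chi^2\ge C^{-1}\big(W-\log(2/\kappa)\big)_+^2 .$$

Thus $y=W-\log(2/\kappa)-\int_{-1}^tg$ satisfies $y'\le-C^{-1}1_Ty_+^2$. If $y(t)>0$ for some $t>-\kappa$, then $y>0$ at earlier times, and integrating $(1/y)'$ gives $y(t)\le C/\kappa$. Hence $W\le C$ on $(-\kappa,0)$.

Put $\rho=\sqrt\kappa$ and $\tilde w=w/\ell$. We have shown that $0\le\tilde w\le1$, $L\tilde w\le0$ and $\iint_{Q_\rho}\tilde w\le C/\ell\to0$. For $j\ge0$ define

$$\rho_j=\tfrac\rho2(1+2^{-j}),\qquad w_j=\big(\tilde w-\tfrac12(1-2^{-j})\big)_+,\qquad y_j=\|w_j\|_{V(Q_{\rho_j})}^2 .$$

Test $L\tilde w\le0$ with $w_{j+1}$ times a squared cutoff. Since $\nabla\cdot u=0$,

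$$y_{j+1}\le C4^j\iint_{Q_{\rho_j}}(1+|u|)\,w_{j+1}^2 .$$

For $j=0$ this gives $y_1\le C\|\tilde w\|_{2,2;Q_\rho}\to0$.

Where $w_{j+1}>0$ we have $w_j\ge2^{-j-2}$, so $w_{j+1}^2\le2^{j+2}w_j^{2\gamma}$. By (2.1) and (3.1) on $Q_{\rho_j}$, it follows that $y_{j+1}\le C8^jy_j^\gamma$. Since $\gamma>1$, we get $y_j\to0$ once $y_1$ is small enough. So $w\le\ell/2$ on $Q_{\rho/2}$ for small $r$ in our sequence, which contradicts (3.2).

*Step 2.* The function $\Phi=2v-v^2$ satisfies $0\le\Phi\le2v$ and $L\Phi\ge2|\nabla v|^2$. Let $\zeta\ge0$ be a cutoff vanishing near the parabolic boundary of $Q_{1/2}$. Then

$$2\iint|\nabla v|^2\zeta\le\int\zeta(\cdot,0)+2\iint v\big(|\zeta_t|+|\Delta\zeta|+|u||\nabla\zeta|\big).$$

The last integral tends to zero, by Step 1 and the $L^2$ bound on $u$.

Taking $\zeta=1$ on $Q_{1/4}$ shows that $\|\nabla v\|_{2,2;Q_{1/4}}\le C$. Taking $\zeta(\cdot,0)=0$ shows that $\nabla v\to0$ in $L^2(Q_{1/4}\cap\{t<-\tau\})$ for each $\tau>0$. By Cauchy–Schwarz on the remaining time slab, $\limsup\|\nabla v\|_{1,1;Q_{1/4}}\le C\sqrt\tau$ with $C$ independent of $\tau$. Hence $\delta(r/4)\to0$. ∎

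### The iteration

Let $F=X+\Lambda\Pi^2$ and fix $\theta\in(0,1/4]$. By Lemma 2.1 with $b=6/5$ and Lemma 3.1,

$$\Lambda\|p_1\|^2_{a,2;Q_{1/2}}\le C\varepsilon^2X+o(1),\qquad\Lambda\|\nabla p_2\|^2_{a,6;Q_{1/2}}\le CF+o(1).\tag{3.3}$$

We have $\Pi(\theta r)\le\theta^{-5/2}\|p-(p)_\theta\|_{a,6/5;Q_\theta}$ and $\|p_2-(p_2)_\theta\|_{L^{6/5}(B_\theta)}\le C\theta^3\|\nabla p_2\|_{L^6(B_\theta)}$. Therefore

$$\Lambda\Pi(\theta r)^2\le(C\theta+C\theta^{-5}\varepsilon^2)F(r)+o(1).\tag{3.4}$$

To estimate $X(\theta r)$ we may assume $X=X(r)>0$. Apply (2.2) with $\lambda=X$ and, for $t\le0$,

$$\psi=\zeta\,\big(4\pi(\theta^2-t)\big)^{-3/2}e^{-|x|^2/(4(\theta^2-t))}.$$

Here $0\le\zeta\le1$ is a fixed cutoff that is radial in $x$, equals $1$ on $Q_{1/4}$, and vanishes unless $|x|<1/2$ and $t>-1/4$. Then $\psi\ge C^{-1}\theta^{-3}$ on $Q_\theta$, and for $t\le0$,

$$\psi\le C\theta^{-3},\qquad|\nabla\psi|\le C\theta^{-4},\qquad|\psi_t+\Delta\psi|\le C,\qquad\int\psi(t)\le1 .$$

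Put

$$A=\operatorname*{ess\,sup}_{\tau<0}\int|f|^2\psi(\tau)+\iint_{Q_1}\mathcal D\psi,$$

so that $X(\theta r)\le C\theta^2A$. Let $\hat f=f/\sqrt X$ and $\hat n=n/X$. Then $\|\hat f\|_V\le C$. We estimate the right side of (2.2) term by term.

*Diffusion and transport.* We have $N_X+2|f|^2\le CX(1+|\hat f|^{2\gamma})$. By (2.1), (3.1) and Lemma 3.1, the first two terms are at most $CX+C\theta^{-4}\varepsilon X$.

*Chemotactic flux.* We have $N_X\le CX(1+\hat n^{7/6})$. Hölder's inequality on $Q_1$ gives

$$\iint\hat n^{7/6}|\nabla c|\le\Big(\iint\hat n|\nabla c|^2\Big)^{7/16}\Big(\iint\hat n^{5/3}\Big)^{7/16}\delta^{1/8}\le C_M\delta^{1/8},$$
$$\iint|\nabla c|^3\le\delta^{1/3}\Big(\iint|\nabla c|^4\Big)^{2/3}\le C_M\delta^{1/3}X^{2/3}.$$

By Lemma 3.2, the third term is $o(1)(1+X)$.

*Force.* This term is at most $C\theta^{-3}\Lambda\omega\|u\|_{5/2,5/2}=o(1)(1+X)$.

*Pressure.* By (3.3), $p_1$ contributes at most

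$$C\theta^{-4}\Lambda\|p_1\|_{a,2;Q_{1/2}}\|u\|_{\infty,2}\le C\theta^{-4}\varepsilon X+o(1)(1+X).$$

For $p_2$ we integrate by parts and use $\|\psi^{1/2}(t)\|_{L^3}\le C\theta^{-1/2}$. Its contribution is at most

$$2\Lambda\iint\psi|u||\nabla p_2|\le C\theta^{-1/2}A^{1/2}\big(F+o(1)\big)^{1/2}.$$

Add these bounds and absorb $A^{1/2}$ by Young's inequality. This gives

$$X(\theta r)\le(C\theta+C\theta^{-2}\varepsilon+o(1))F(r)+o(1).$$

Together with (3.4),

$$F(\theta r)\le\big(C\theta+C\theta^{-5}\varepsilon+o(1)\big)F(r)+o(1).$$

The constants $M$ and $\|\nabla\phi\|_\infty$ enter only through the $o(1)$ terms. Choose $\theta$ and then $\varepsilon$, depending only on $q$, so that $C\theta+C\theta^{-5}\varepsilon\le1/4$. By (2.4), $F(r)\to0$. Hence (E) applies at a small scale, and $z$ is regular. ∎

## 4. Proof of Theorem 2

From now on, constants may depend on $M$ and $\|\nabla\phi\|_\infty$. At an admissible scale $(z,r)$ define

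$$I_\sigma=\iint_{P_1}|f|^\sigma,\qquad D=\iint_{P_1}|p-(p)_1|^{3/2},\qquad Y(z,r)=I_{5/2}^{2/3}+I_{16/5}^{5/11}+D^{1/2}.$$

By Hölder's inequality,

$$I_\sigma\le Y^{\sigma-1}\quad\big(\tfrac52\le\sigma\le\tfrac{16}5\big),\qquad D\le Y^2.\tag{4.1}$$

This is the normalization of a field of size $Y$ that lasts for a time $1/Y$. Using two exponents on either side of $3$ absorbs the logarithm in the entropy without loss.

### The energy bound

**Lemma 4.1.** There are $y_0>0$ and $C$ such that, if $z\in\Sigma$, $r$ is admissible and $\omega(z,r)\le1$, then

$$Y\ge y_0\qquad\text{and}\qquad\|f\|_{V(P_{1/2})}\le CY .$$

*Proof.* We first show that

$$\|f\|^2_{V(P_{1/2})}\le C(Y^2+Y^{1/2}).\tag{4.2}$$

This is trivial if $Y=0$. Otherwise apply (2.2) with $\lambda=Y^2$ and a cutoff for $P_1$ that is radial in $x$ and equals $1$ on $P_{1/2}$. We have

$$N_\lambda+|f|^2\le C\Theta,\qquad\Theta:=Y^{1/2}|f|^{3/2}+Y^{-1/5}|f|^{11/5}.$$

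Since $|u|+|\nabla c|\le C|f|$,

$$\|f\|_{V(P_{1/2})}^2\le C\Big(Y^2+\iint_{P_1}\Theta(1+|f|)+D^{2/3}I_3^{1/3}+I_{5/2}^{2/5}\Big).$$

By (4.1), we have $\iint\Theta|f|\le2Y^2$, $D^{2/3}I_3^{1/3}\le Y^2$ and $I_{5/2}^{2/5}\le Y^{3/5}$. Hölder's inequality and the last bound give $\iint\Theta\le C(Y^{7/5}+Y^{28/25})$. This proves (4.2).

If $Y$ is small enough, (4.1) and (4.2) allow us to apply (E), with $a=3/2$, to the cylinder $B_{1/2}\times(\frac1{32}-\frac14,\frac1{32})$. Then $(n,\nabla c,u)$ is Hölder continuous on $\overline{B_{1/4}}\times[-\frac1{32},\frac1{32}]$, so $z\notin\Sigma$. Hence $Y\ge y_0$, and (4.2) gives the second claim. ∎

### One step of the iteration

Fix an even mollifier $\eta$ supported in $\{|x|<1/16\}$, with $\int\eta=1$. At scale $(z,r)$ define

$$e(z,r)=\begin{cases}\|f-\eta*f\|^2_{2,5;P_{1/4}}&\text{if $z$ is an interior point},\\[2pt] \|\nabla f\|^2_{2,15/8;P_{1/4}}&\text{if $z$ is a boundary point},\end{cases}$$

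where the convolution is in space.

**Lemma 4.2.** There are $\theta\le1/8$ with $1/\theta\in\mathbb N$, $\omega_0\in(0,1]$ and $C$ such that, if $z\in\Sigma$, $r$ is admissible and $\omega(z,r)\le\omega_0$, then

$$Y(z,\theta r)\le\tfrac12Y(z,r)+C\,e(z,r).$$

*Proof.* Work at scale $(z,r)$ and put $\beta=e/Y$. On $P_{1/4}$ write $f=\bar f+w$, where $\bar f=\eta*f$ in the interior case and $\bar f=(f)_{1/4}$ in the boundary case. By Lemma 4.1 and the Sobolev–Poincaré inequality for $W^{1,15/8}\subset L^5$,

$$\|w\|_{\infty,2;P_{1/4}}\le CY,\qquad\|w\|_{2,5;P_{1/4}}^2\le Ce,\qquad\|\bar f(t)\|_{C^2(B_{1/4})}\le C\|f(t)\|_{L^1(B_{1/2})}.$$

For $5/2\le\sigma\le16/5$ we have $\int|w|^\sigma\le\|w\|_{L^2}^{\sigma-2}\|w\|_{L^{4/(4-\sigma)}}^2$ and $4/(4-\sigma)\le5$. Hence

$$\iint_{P_{1/4}}|w|^\sigma\le CY^{\sigma-2}e=C\beta\,Y^{\sigma-1}.\tag{4.3}$$

Also $\iint_{P_\theta}|\bar f|^\sigma\le C\theta^3I_\sigma$. Therefore

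$$I_\sigma(\theta r)=\theta^{\sigma-5}\iint_{P_\theta}|f|^\sigma\le C\big(\theta^{\sigma-2}+\theta^{-3}\beta\big)Y^{\sigma-1}.\tag{4.4}$$

Put $T=(\beta^{1/2}+\beta)Y^2+\omega^{3/2}$. We claim that on $P_{1/8}$, up to a function of time, $p=p_1+p_2$ with

$$\iint_{P_{1/8}}|p_1|^{3/2}\le CT,\qquad\|\nabla p_2\|_{3/2,6;P_{1/8}}^{3/2}\le C(Y^2+T).\tag{4.5}$$

*Interior case.* Let $\bar u=\eta*u$ and $S=u\otimes u-\bar u\otimes\bar u$. Then $|S|\le|w|(|f|+|\bar f|)$. So (4.1) and (4.3) with $\sigma=3$ give $\iint_{P_{1/4}}|S|^{3/2}\le C\beta^{1/2}Y^2$. Define

$$p_1=(-\Delta)^{-1}\big[\partial_i\partial_j(1_{B_{1/4}}S_{ij})-\nabla\cdot(1_{B_{1/4}}G)\big],\qquad p_2=p-(p)_1-p_1 .$$

The Calderón–Zygmund and Young inequalities give $\iint_{P_{1/4}}|p_1|^{3/2}\le CT$. In $B_{1/4}$ we have $-\Delta p_2=\partial_i\partial_j(\bar u_i\bar u_j)$, so interior elliptic estimates give

$$\|\nabla p_2(t)\|_{L^6(B_{1/8})}\le C\big(\|p_2(t)\|_{L^{3/2}(B_{1/4})}+\|f(t)\|^2_{L^3(B_1)}\big).$$

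Raising this to the power $3/2$ and integrating in time proves (4.5).

*Boundary case.* Since $u=0$ on $\Gamma$, we have $\|u\|_{2,5;P_{1/4}}\le Ce^{1/2}$. Thus, on $P_{1/4}$,

$$\|u\cdot\nabla u\|_{3/2,15/14}\le\|\nabla u\|_{2,15/8}\,\|u\|_{\infty,2}^{2/3}\,\|u\|_{2,5}^{1/3}\le C(Ye)^{2/3}=C(\beta Y^2)^{2/3}.$$

Apply Lemma 2.1 at scale $(z,r/4)$ with $(a,b,b^*)=(\frac32,\frac{15}{14},\frac53)$. The term containing $\nabla u$ in that lemma contributes $CY^{3/2}$, which is at most $CY^2$ because $Y\ge y_0$. This proves (4.5).

In both cases $\|p_2-(p_2)_\theta\|_{L^{3/2}(B_\theta)}\le C\theta^{5/2}\|\nabla p_2\|_{L^6(B_\theta)}$. Hence

$$D(\theta r)=\theta^{-2}\iint_{P_\theta}|p-(p)_\theta|^{3/2}\le C\theta^{7/4}Y^2+C\theta^{-2}T .$$

Combining this with (4.4) and $Y\ge y_0$, we find

$$\frac{Y(z,\theta r)}{Y(z,r)}\le C\theta^{1/3}+C_\theta\big(\beta^{1/4}+\beta^{2/3}+\omega^{3/4}\big).$$

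Choose $\theta$ with $C\theta^{1/3}\le1/4$, and then $\omega_0$ with $C_\theta\omega_0^{3/4}\le1/8$. Young's inequality gives $C_\theta(\beta^{1/4}+\beta^{2/3})\le1/8+C\beta$, which completes the proof. ∎

### Summation over scales

The set $\Sigma$ is a countable union of compact sets, each contained either in $\mathbb H\times(0,\infty)$ or in $\Gamma\times(0,\infty)$. Fix such a set $K$. It suffices to prove that $\mathcal P^h(K)=0$.

By (2.3), we can choose $r_0$ so that $2r_0$ is admissible and $\omega(z,r_0)\le\omega_0$ for all $z\in K$. We also require the hypotheses on $h$ to hold on $(0,r_0]$. Put

$$r_k=\theta^kr_0,\qquad Y_k(z)=Y(z,r_k),\qquad\beta_k(z)=\frac{e(z,r_k)}{Y_k(z)} .$$

Lemma 4.2 and the inequality $\log x\le x-1$ give $\log(Y_{k+1}/Y_k)\le-\frac12+C\beta_k$. Now $Y_k\ge y_0$, and $Y_0$ is bounded on $K$. So there are $\kappa_0>0$ and $C_K<\infty$ such that

$$\sum_{k=0}^N\big(\beta_k(z)-\kappa_0\big)\ge-C_K\qquad\text{for all }z\in K,\ N\ge0.\tag{4.6}$$

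Partition $\mathbb R^3\times\mathbb R$ into half-open grid boxes with spatial side $r_k/32$ and time length $(r_k/32)^2$. Call the boxes that meet $K$ the *cells of generation $k$*. The grids are nested, and every cell has at least one child. For a cell $R$ of generation $k$ define

$$\alpha(R)=r_k\sup_{z\in K\cap R}e(z,r_k),\qquad\nu(R)=\sum_{R'\subseteq R}\alpha(R'),$$

where the sum runs over $R$ and all its descendants.

**Lemma 4.3.** If $R$ has generation $k$ and $z\in K\cap R$, then

$$\nu(R)\le C\iint_{P_{r_k/2}(z)}|\nabla f|^2\le Cr_kY_k(z)^2 .$$

*Proof.* The second inequality is Lemma 4.1. For the first, rescale so that $z=0$ and $r_k=1$. In each cell $R'\subseteq R$ choose an arbitrary point $z'\in K\cap R'$. It suffices to bound the sum of the terms $\rho\,e(z',\rho)$, where $\rho=\theta^j$ is the radius belonging to $R'$. For fixed $\rho$, the cylinders $P_{\rho/4}(z')$ have bounded overlap and lie in $B_{5/16}\times(-\frac14,\frac14)$.

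*Boundary case.* Use Hölder's inequality with $\frac8{15}=\frac12+\frac1{30}$, and the fact that $x_3^{-1/40}\in L^{30}(B_1)$. This gives

$$\rho\,e(z',\rho)\le C\iint_{P_{\rho/4}(z')}(x_3/\rho)^{1/20}|\nabla f|^2 .$$

The claim follows because $\sum_{j:\,\theta^j>x_3}(x_3/\theta^j)^{1/20}\le C$.

*Interior case.* Take $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{3/8}$, and put $g=\chi\,(f-(f)_{1/2})$. By Poincaré's inequality, $\|\nabla g(t)\|_{L^2(\mathbb R^3)}\le C\|\nabla f(t)\|_{L^2(B_{1/2})}$.

Let $\eta_\rho=\rho^{-3}\eta(\cdot/\rho)$ and $w_\rho=g-\eta_\rho*g$. On our cylinders $w_\rho=f-\eta_\rho*f$, so

$$\rho\,e(z',\rho)=\rho^{-1/5}\|w_\rho\|^2_{2,5;P_{\rho/4}(z')} .$$

On a ball $B$ of radius $\rho/4$, the embedding $H^{9/10}\subset L^5$ reads

$$\|w\|_{L^5(B)}^2\le C\int_B\!\int_B\frac{|w(x)-w(y)|^2}{|x-y|^{3+9/5}}\,dx\,dy+C\rho^{-9/5}\|w\|_{L^2(B)}^2 .$$

By bounded overlap and Plancherel's theorem, the cells with a given $\rho$ contribute at most

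$$C\int_{-1/4}^{1/4}\!\int_{\mathbb R^3}\big(\rho^{-1/5}|\xi|^{9/5}+\rho^{-2}\big)\,|1-\hat\eta(\rho\xi)|^2\,|\hat g(\xi,t)|^2\,d\xi\,dt .$$

Since $\eta$ is even, $|1-\hat\eta(\xi)|\le C\min\{1,|\xi|^2\}$. The multiplier is therefore at most

$$C|\xi|^2\min\big\{(\rho|\xi|)^2,\ (\rho|\xi|)^{-1/5}\big\}.$$

Its sum over $\rho=\theta^j$ is at most $C|\xi|^2$, which proves the claim. ∎

### The covering

Put $b_k=\sqrt{r_k/h(r_k)}$. This sequence is nonincreasing, and (1.3) says that $\sum b_k=\infty$. Summation by parts in (4.6) gives

$$\sum_{k=0}^Nb_k\beta_k(z)\ge L_N:=\kappa_0\sum_{k=0}^Nb_k-C_Kb_0\qquad(z\in K),\tag{4.7}$$

and $L_N\to\infty$.

Fix a cell $R_0$ of generation $0$ and an integer $N$ with $L_N>0$. Consider the cells in $R_0$ of generation at most $N$. Below, $k$ denotes the generation of $R$, and $R'$, $R''$ range over its children. Define recursively

$$H(R)=h(r_N)\quad(k=N),\qquad H(R)=\min\Big\{h(r_k),\ \sum_{R'}H(R')\Big\}\quad(k<N).$$

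By induction, $K\cap R_0$ has a cover by cells whose total cost $\sum h(r_k)$ equals $H(R_0)$.

As in Frostman's lemma, distribute this mass downward by

$$\mu(R_0)=H(R_0),\qquad\mu(R')=\mu(R)\,\frac{H(R')}{\sum_{R''}H(R'')}.$$

Then $\sum_{R'}\mu(R')=\mu(R)$, and by induction $\mu(R)\le H(R)\le h(r_k)$.

We have $\sum_{R'}\nu(R')=\nu(R)-\alpha(R)$. So for $k<N$, the Cauchy–Schwarz inequality gives

$$\sum_{R'}\sqrt{\mu(R')\nu(R')}\le\sqrt{\mu(R)\big(\nu(R)-\alpha(R)\big)}\le\sqrt{\mu(R)\nu(R)}-\frac{\sqrt{\mu(R)}\,\alpha(R)}{2\sqrt{\nu(R)}} .$$

The last fraction is read as $0$ if $\nu(R)=0$. For $k=N$, that fraction is at most $\sqrt{\mu(R)\nu(R)}$. Summing over the tree, we obtain

$$\sum_R\frac{\sqrt{\mu(R)}\,\alpha(R)}{\sqrt{\nu(R)}}\le2\sqrt{H(R_0)\,\nu(R_0)} .\tag{4.8}$$

On the other hand, $\sqrt{\mu(R)}\ge\mu(R)/\sqrt{h(r_k)}$. By Lemma 4.3, for every $z\in K\cap R$,

$$\frac{\sqrt{\mu(R)}\,\alpha(R)}{\sqrt{\nu(R)}}\ge\frac{\mu(R)}{\sqrt{h(r_k)}}\cdot\frac{r_k\,e(z,r_k)}{C\sqrt{r_k}\,Y_k(z)}=C^{-1}\mu(R)\,b_k\,\beta_k(z).$$

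Choose a point $z_{\tilde R}\in K\cap\tilde R$ in each cell $\tilde R$ of generation $N$. Since $\mu(R)=\sum_{\tilde R\subseteq R}\mu(\tilde R)$, the left side of (4.8) is at least

$$C^{-1}\sum_{\tilde R}\mu(\tilde R)\sum_{k=0}^Nb_k\beta_k(z_{\tilde R})\ge C^{-1}H(R_0)\,L_N,$$

by (4.7). Hence

$$H(R_0)\le\frac{C\,\nu(R_0)}{L_N^2}\longrightarrow0\qquad\text{as }N\to\infty .$$

There are finitely many cells $R_0$, so $K$ has covers by cells of arbitrarily small total cost. A cell of generation $k$ has parabolic diameter at most $r_k$. Since $h$ is positive and nondecreasing, the diameters in these covers tend to zero with the cost. Thus $\mathcal P^h(K)=0$, which proves Theorem 2. ∎

### Proof of Corollary 3

Take $n=c=0$, $G=0$ and $M=1$. The usual local energy inequality implies (2.2). The proof of Theorem 2 is local and needs only $p\in L^{3/2}$.

Result (E) was used there only to obtain $Y\ge y_0$ at singular points. Since $\iint_{P_1}(|u|^3+|p-(p)_1|^{3/2})\le2Y^2$, this lower bound now follows from the classical one-scale criterion [Li, Se]: smallness of this integral over the backward unit cylinder implies regularity at its centre. The bound extends to limits of singular points within the interior, and within the boundary, because $Y(z,r)$ is continuous in $z$ in each case. The rest of Section 4 is unchanged.

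In the interior, the argument uses only (2.2) and the Poisson equation for $p$. Both persist when $(u,p)$ is extended by zero after a final time. So interior singular points on a final time slice, which are included in [LR], are also covered. ∎
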